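\documentclass[aps,prl,letterpaper,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Wr}{\widetilde{W}}
\newcommand{\Lr}{\widetilde{\Lambda}}
\newcommand{\Fneq}{F^{\text{neq}}}
\newcommand{\Fsym}{F^{\text{sym}}}
\newcommand{\dFeq}{\Delta F^{\text{eq}}}
\newcommand{\Ex}{\mathbb{E}_x}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\kT}{k_{\text{B}}T}
\newcommand{\md}{\mathrm{d}}

\begin{document}
\title{Round-trip measurements of free energy at any distance from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free energy of a driven ensemble sets how much work that ensemble can deliver. It can be estimated by driving a system out of equilibrium and immediately back, but the known formulas are approximations whose error in a given experiment is unknown. We prove an exact two-sided bound on the nonequilibrium free energy that uses only the works recorded in such round trips and holds at any distance from equilibrium. The interval lies inside the one given by the second law, and its half-width is at most $\la|w|^3\ra/24$ in thermal units, where $w$ is the net work of a round trip. A trapped colloid attains the bound at every level of dissipation. We also construct pairs of systems that have the same work statistics under every protocol, but whose free energies approach opposite ends of the interval. Hence no analysis of work gives a uniformly narrower interval, and the third-order term of the near-equilibrium expansion cannot in general be obtained from work at all.
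\end{abstract}
\maketitle

A stretched biopolymer, a partly erased memory and a colloid lagging behind its trap all hold more free energy than they would at equilibrium. Small machines run on this excess, so it enters any account of their efficiency. It is hard to observe, because it depends on the probabilities of all microstates, while an experiment typically records only the force on one control parameter, and from that the work.

Sivak and Crooks showed that near equilibrium the excess can be inferred by following a protocol with its time reverse~\cite{SC}. Nakagawa and Sasa recast this relation as an extended Clausius equality~\cite{KNST} with an error of third order, and extended it to systems with momenta~\cite{NS}. The same half-difference formula, justified by Gaussian work statistics, has been used to measure the entropy of a colloidal memory~\cite{GCB}. None of these results bounds the error at finite driving. Exact inequalities follow from the second law~\cite{VJ,Hasegawa,EV} and from the irreversibility of the work histograms~\cite{KPV,GPV}, but they generally leave a gap of the same order as the quantity sought. In simulations the gap can be closed by launching many reverse trajectories from each microstate~\cite{AIDE,Saad}, which an experiment without access to the microstate cannot do. In this Letter we derive an exact error bound, Eq.~\eqref{main}, from the round trips alone. It is of third order near equilibrium and remains valid arbitrarily far away. We then show that neither its order nor its size can be uniformly improved by any measurement of work.

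Consider a system with microstates $x$ and energy $E_\lambda(x)$, coupled to a bath at inverse temperature $\beta=1/\kT$. The control parameter $\lambda$ may have several components, and sums over microstates may be read as integrals. The system starts in equilibrium at $\lambda_a$, and a protocol $\Lambda$ carries the control to $\lambda_b$. We write $F_a$ and $F_b$ for the two equilibrium free energies, $\dFeq=F_b-F_a$ for their difference, and $\pi$ for the equilibrium distribution at $\lambda_b$. The protocol leaves the system in some other distribution $P$. Its free energy $\Fneq=\sum_xP(x)[E_{\lambda_b}(x)+\beta^{-1}\ln P(x)]$ exceeds $F_b$ by a relative entropy~\cite{GS},
\begin{equation}
D\equiv\beta(\Fneq-F_b)=\sum_x\pi(x)\,r(x)\ln r(x)\ ,
\label{D}
\end{equation}
where $r=P/\pi$.

A \emph{round trip} is $\Lambda$ followed without pause by its time reverse $\Lr$. Let $W$ and $\Wr$ be the works done on the system on the way out and on the way back, and let
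\begin{equation}
w=\beta(W+\Wr)
\end{equation}
be the net work in thermal units. Brackets without a subscript average over round trips. We assume that $\la|W|\ra$ and $\la|\Wr|\ra$ are finite, and that the dynamics is Markovian and microscopically reversible, in continuous or discrete time. Any function $\mathcal A$ of the trajectory then obeys~\cite{Crooks}
\begin{equation}
\la\mathcal A\ra_{\lambda_a;\Lambda}
=\big\la\widetilde{\mathcal A}\,e^{-\beta(\Wr+\dFeq)}\big\ra_{\lambda_b;\Lr}\ .
\label{path}
\end{equation}
Here $\widetilde{\mathcal A}$ is $\mathcal A$ evaluated on the reversed trajectory, and the subscripts name the initial equilibrium and the protocol. For now the microstates are even under time reversal.

In this notation the approximations of Refs.~\cite{SC} and~\cite{NS} are, respectively,
\begin{align}
\Fneq-F_b&\approx-\tfrac12\big(\la\Wr\ra-\la\Wr\ra_{\lambda_b;\Lr}\big)\ ,\label{SC}\\
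\Fneq-F_a&\approx\tfrac12\la W-\Wr\ra\ .\label{NS}
\end{align}
The second law~\cite{VJ,Hasegawa,EV} gives
\begin{equation}
-\la\Wr\ra\le\Fneq-F_a\le\la W\ra\ .
\label{second}
\end{equation}
This interval is centered on the estimate \eqref{NS} and has half-width $\kT\la w\ra/2$. All three relations treat the two legs separately. We will use the fact that each $W$ is paired with a $\Wr$ through a common, unobserved microstate.

Define
\begin{equation}
y_1=e^{\beta(W-\dFeq)}\ ,\qquad y_2=e^{-\beta(\Wr+\dFeq)}\ ,
\end{equation}
so that $w=\ln(y_1/y_2)$. Work is odd under time reversal, which therefore turns $y_1$ into $y_2$. Let $\mu_x$ be the distribution of $y_2$ when the return leg starts from $x$. Taking $\mathcal A$ to be a function of $y_1$ and of the final microstate, Eq.~\eqref{path} says that these two have the joint distribution $\pi(x)\,y\,\mu_x(\md y)$. In particular, $\mu_x$ has mean $r(x)$. By the Markov property the two legs are independent given $x$, so
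\begin{equation}
\la f(y_1,y_2)\ra=\sum_x\pi(x)\,\Ex\big[y_1f(y_1,y_2)\big]\ ,
\label{joint}
\end{equation}
where under $\Ex$ the variables $y_1$ and $y_2$ are independent draws from $\mu_x$. If $f$ is symmetric in its arguments, then
\begin{equation}
\la f\ra=\frac12\sum_x\pi(x)\,\Ex\big[(y_1+y_2)f\big]\ .
\label{sym}
\end{equation}
For example, the margin by which positive net work is more probable than negative net work is
\begin{align}
G&\equiv\Pr(w>0)-\Pr(w<0)\nonumber\\
&=\frac12\sum_x\pi(x)\,\Ex|y_1-y_2|
=\Big\la\tanh\frac{|w|}{2}\Big\ra\ ,
\label{G}
\end{align}
and so $0\le G<1$.

A round trip thus supplies two unbiased samples of $r(x)$. Two samples give an unbiased estimate of any quadratic function of $r$, but Eq.~\eqref{D} calls for $r\ln r$. To bridge the difference, fix $x$ and introduce, for $c>0$,
\begin{equation}
\Phi(c)=(y_1+y_2)\ln c+\frac{y_1y_2}{c}-c\ .
\end{equation}
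For constant $c$, the mean $\Ex\Phi(c)$ is the quadratic Taylor polynomial of $2r\ln r$ about $c$. In particular $\Ex\Phi(r)=2r\ln r$. Since $r$ is unknown, we let the samples choose the expansion point. For any $s\ge0$, put
\begin{equation}
C_+=e^{-s}\max(y_1,y_2)\ ,\quad C_-=e^{s}\min(y_1,y_2)\ .
\end{equation}
We claim that these two choices always err in opposite directions:
\begin{equation}
\Ex\Phi(C_-)\le2r\ln r\le\Ex\Phi(C_+)\ .
\label{lemma}
\end{equation}

To prove this, note that $\Phi'(c)=-(c-y_1)(c-y_2)/c^2$. For any $C>0$, therefore,
\begin{multline}
\Phi(C)-\Phi(r)\\
=\int_0^\infty\frac{\md c}{c^2}\,\big(\ind_{C<c}-\ind_{r<c}\big)(c-y_1)(c-y_2)\ ,
\label{int}
\end{multline}
where $\ind$ is the indicator function. For $C=C_\pm$ we may average under the integral sign. Indeed, the integral of the absolute value is at most
\begin{equation*}
|C-r|+(y_1+y_2)\,|\ln(C/r)|+y_1y_2\,|C^{-1}-r^{-1}|\ .
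\end{equation*}
The outer terms have finite means because $C_\pm$ and $y_1y_2/C_\pm$ are at most $e^s(y_1+y_2)$. The middle term has a finite mean for almost every $x$, by Eq.~\eqref{sym} and the finiteness of $\la|W|\ra$ and $\la|\Wr|\ra$.

The event $C_+<c$ occurs exactly when both samples lie below $ce^s$, so the average of Eq.~\eqref{int} factorizes. For $C_-$ we first write the bracket as $\ind_{r\ge c}-\ind_{C_-\ge c}$, and then the same happens. With $(a)_+=\max(a,0)$, the results are
\begin{align}
\Ex\Phi(C_+)-2r\ln r&=\int_0^\infty\frac{g_+(c)^2-(c-r)_+^2}{c^2}\,\md c\ ,\nonumber\\
2r\ln r-\Ex\Phi(C_-)&=\int_0^\infty\frac{g_-(c)^2-(r-c)_+^2}{c^2}\,\md c\ ,
\label{gaps}
\end{align}
where
\begin{align}
g_+(c)&=\int_{y<ce^{s}}(c-y)\,\mu_x(\md y)\ \ge\ c-r\ ,\nonumber\\
g_-(c)&=\int_{y\ge ce^{-s}}(y-c)\,\mu_x(\md y)\ \ge\ r-c\ .
\end{align}
These two inequalities hold because, for $s\ge0$, each restriction discards only values of $y$ at which the integrand is nonpositive. Both integrands in Eq.~\eqref{gaps} are thus nonnegative, which proves Eq.~\eqref{lemma}.

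It remains to translate back to work. Substitution gives
\begin{align}
\frac{\Phi(C_\pm)}{y_1+y_2}&=\frac\beta2(W-\Wr)-\beta\dFeq\pm h_s(w)\ ,\label{Phi}\\
h_s(w)&\equiv\frac{|w|}{2}-s+\sinh s-\cosh s\,\tanh\frac{|w|}{2}\ .\label{hs}
\end{align}
We multiply Eq.~\eqref{lemma} by $\pi(x)/2$, sum over $x$, and use Eqs.~\eqref{D} and~\eqref{sym}. The equilibrium free energy $F_b$ drops out, and we find that Eq.~\eqref{NS} is in error by at most $\kT\la h_s(w)\ra$. By Eq.~\eqref{G},
\begin{equation*}
\frac{\md}{\md s}\la h_s(w)\ra=\big[\tanh(s/2)-G\big]\sinh s\ ,
\end{equation*}
so the best choice is $\tanh(s/2)=G$. At that point $\sinh s-G\cosh s=G$, and we reach our central result:
\begin{subequations}
\label{main}
\begin{gather}
\Big|\Fneq-F_a-\tfrac12\la W-\Wr\ra\Big|\le\kT\,\eta\ ,\\
\eta=\frac12\la|w|\ra+G-\ln\frac{1+G}{1-G}\ .
\end{gather}
\end{subequations}
The error bar needs two numbers from the experiment: the mean magnitude of the net work and the mean of its sign. It requires no small parameter, no model of the dynamics and no knowledge of the microstates.

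The choice $s=0$ gives a weaker bound that shows the size of $\eta$:
\begin{equation}
\eta\le\Big\la\frac{|w|}{2}-\tanh\frac{|w|}{2}\Big\ra
\le\min\Big(\frac{\la|w|^3\ra}{24},\frac{\la w\ra}{2}\Big)\ .
\label{simple}
\end{equation}
The cubic bound follows from $a-\tanh a\le a^3/3$ for $a\ge0$. For the linear bound, Eq.~\eqref{joint} gives $\la w\ra=\la w\tanh(w/2)\ra$, and $a-\tanh a\le a\tanh a$ is equivalent to $1+2a\le e^{2a}$. Equation~\eqref{main} therefore tightens both sides of the second law \eqref{second}, strictly so unless $w$ always vanishes. For weak driving of amplitude $\epsilon$ and fixed duration, $D$ and $\la w\ra$ are of order $\epsilon^2$, while $\eta$ is at most of order $\epsilon^3$. The accuracy is set by the dissipation of the round trip, and $D$ itself need not be small. After a sudden quench of any size, for instance, $w=0$ and the interval shrinks to a point. At fixed $s$, each end of the interval is the mean of a function that grows only linearly with the works, so the poor convergence of exponential averages~\cite{Jarzynski} does not arise.

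The same argument controls the other approximations in this family. Equation~\eqref{lemma} holds for each $x$ separately. Hence $\ln r(x)$ lies within $\eta_x$ of $\frac\beta2\la W-\Wr\ra_x-\beta\dFeq$, where the subscript restricts all averages to trips that turn at $x$. We can also apply Eq.~\eqref{lemma} to the mixture $\sum_x\pi(x)\mu_x$, which has mean one. This shows that the familiar equilibrium estimate $\dFeq\approx\frac12(\la W\ra-\la\Wr\ra_{\lambda_b;\Lr})$~\cite{Hummer} is accurate to $\kT\eta_{\text{eq}}$. Here $\eta_{\text{eq}}$ is $\eta$ evaluated on independent forward and reverse runs, each started from equilibrium and each with finite mean work. (Equivalently, this bounds the asymmetry of the relative entropy between the two work distributions; see Ref.~\cite{Audenaert} for a bound in other terms.) Subtracting this from Eq.~\eqref{main} makes the Sivak--Crooks relation \eqref{SC} rigorous:
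\begin{equation}
\Big|D+\frac\beta2\big(\la\Wr\ra-\la\Wr\ra_{\lambda_b;\Lr}\big)\Big|\le\eta+\eta_{\text{eq}}\ .
\end{equation}

Now let the microstate include momenta, which time reversal flips, $x\to x^*$, without changing the energy. Nakagawa and Sasa found that Eq.~\eqref{NS} then approximates the free energy $\Fsym$ built from the symmetrized entropy $-\sum_xP(x)\ln\sqrt{P(x)P(x^*)}$~\cite{NS}. This too has an exact error bound. In Eq.~\eqref{joint}, $y_1$ is now drawn from $\mu_{x^*}$ and $y_2$ from $\mu_x$, with means $r=r(x)$ and $r^*=r(x^*)$. Exchanging the two samples amounts to relabeling $x\to x^*$, so Eq.~\eqref{sym} survives. Take $s=0$. As a function of $y_1$, $\Phi(C_+)$ is continuously differentiable with second derivative $(y_1-y_2)_+/y_1^2$, so it is convex in each sample separately. Applying Jensen's inequality to each sample in turn, and then using $h_0\ge0$, gives
\begin{equation*}
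\Ex\Phi(C_+)\ge(r+r^*)\ln\sqrt{rr^*}\ .
\end{equation*}
Likewise $\Phi(C_-)$ has second derivative $-(y_2-y_1)_+/y_1^2$ and obeys the opposite inequality. Summing over $x$,
\begin{equation}
\Big|\Fsym-F_a-\tfrac12\la W-\Wr\ra\Big|\le\kT\,\la h_0(w)\ra\ .
\label{mom}
\end{equation}
Since $\beta(\Fneq-\Fsym)=\frac12\sum_xP(x)\ln[P(x)/P(x^*)]\ge0$, the lower bound also applies to $\Fneq$.

To see how narrow the interval is, return to overdamped motion and consider a bead with friction coefficient $\zeta$ in a harmonic trap of stiffness $k$. The trap moves at speed $v$ for $\theta$ relaxation times $\zeta/k$. The bead then lags by $(\zeta v/k)(1-e^{-\theta})$ on average, and keeps its equilibrium variance. With $\epsilon^2=\beta\zeta^2v^2/k$,
\begin{equation*}
D=\tfrac12\epsilon^2(1-e^{-\theta})^2\ ,\quad
\sigma\equiv\beta\la W\ra=\epsilon^2(\theta-1+e^{-\theta})\ ,
\end{equation*}
and $\beta\la\Wr\ra=\sigma-2D$. The net work is Gaussian with mean $\bar w=2(\sigma-D)$ and variance $2\bar w$, so
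\begin{equation*}
G=\operatorname{erf}\big(\sqrt{\bar w}/2\big)\ ,\quad
\la|w|\ra=\bar wG+2\sqrt{\bar w/\pi}\,e^{-\bar w/4}\ .
\end{equation*}
It follows that $\eta\simeq0.068\,\bar w^{3/2}$ for small $\bar w$, and $\eta\sim\bar w/4$ for large $\bar w$. For comparison, the entropy produced on each leg is at least the relative entropy between the histograms of $W$ and $-\Wr$~\cite{KPV,GPV}. Here that relative entropy is $\bar w^2/4\sigma$, which leaves a half-width $\bar wD/2\sigma$, still of order $\epsilon^2$. At $\theta=1$ and $\bar w=1$ these formulas give $D=0.59$. The second law fixes this value to $\pm0.5$, the histograms to $\pm0.27$, and Eq.~\eqref{main} to $\pm0.066$.

Dissipation accumulates during a long protocol, so for a steady state only the last part of the protocol should be used. Suppose that there are finitely many microstates, with energies that are bounded and change at a rate of order $v$. Suppose also that the dynamics forgets its initial condition, in total variation, at a rate $\gamma$ uniformly in $v$. Run only the last $\tau=(3/\gamma)\ln(1/v)$ of the protocol, starting from equilibrium. This changes $P$ by $O(v^3)$, and hence $\Fneq$ by $O(v^3\ln(1/v))$. The shortened round trip has $|w|=O(v\tau)$, so by Eq.~\eqref{simple} the total error is $O(v^3\ln^3(1/v))$. This is small compared with the generic excess free energy, of order $v^2$, however long the original protocol ran.

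A second experiment with the same bead shows that Eq.~\eqref{main} can be an equality. From here on we set $\beta=1$. Take an isotropic two-dimensional trap, multiply its stiffness suddenly by $e^s$ with $s>0$, and wait until the bead has relaxed. The free energy rises by $s$. The equilibrium potential energy is exponentially distributed, so
\begin{equation}
W=(e^s-1)\,\xi\ ,\qquad-\Wr=(1-e^{-s})\,\xi'\ ,
\label{trap}
\end{equation}
with $\xi$ and $\xi'$ independent unit exponentials. The estimate $\frac12\la W-\Wr\ra=\sinh s$ is too large by $\sinh s-s$. On the other hand, Eq.~\eqref{trap} gives $G=\tanh(s/2)$ and $\la|w|\ra=2G\cosh s$, so that
\begin{equation}
\eta=G(\cosh s+1)-s=\sinh s-s\ .
\label{sat}
\end{equation}
The free energy sits exactly at the lower end of the interval. Softening the trap, $s\to-s$, gives the same distribution of $w$ and puts the free energy at the upper end. The final ensemble need not be an equilibrium one. Appending any sudden quench to $\Lambda$ leaves $w$ unchanged and shifts $\Fneq$ and its estimate equally. As $s$ varies, $G$ covers the interval $(0,1)$, so the function of $G$ in Eq.~\eqref{main} cannot be improved at any point.

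One might still hope to do better with a different estimator, with time-resolved force records, or with additional protocols. We rule this out by constructing systems that no such data can distinguish. That different Markov networks can produce the same observed record is well known from ion-channel kinetics~\cite{Kienker}, and it limits the inference of entropy production~\cite{Ehrich}. Here we need pairs that obey detailed balance and remain indistinguishable under all driving.

Divide the microstates into visible states $u$, which couple to $\lambda$ with force $B_u\ge0$, and hidden states $z$, which do not couple. Given a nonnegative matrix $A_{uz}$, define
\begin{equation*}
n_z=\sum_uA_{uz}\ ,\quad K=AA^{\mathsf T}\ ,\quad\kappa_u=\sum_{u'}K_{uu'}\ ,
\end{equation*}
and discard any $z$ with $n_z=0$. Take the energies
\begin{equation}
E_\lambda(u)=-\ln\kappa_u-\lambda B_u\ ,\quad E_\lambda(z)=-2\ln n_z\ ,
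\end{equation}
and allow only the transitions
\begin{equation}
R_{z\to u}=\frac{A_{uz}}{n_z}\ ,\qquad
R_{u\to z}=e^{-\lambda B_u}\frac{A_{uz}n_z}{\kappa_u}\ .
\label{rates}
\end{equation}
These are rates in continuous time or, for $\lambda\ge0$, probabilities per step in discrete time. Detailed balance holds, since the Boltzmann-weighted flux is $A_{uz}n_z$ in each direction.

The system leaves $u$ at total rate $e^{-\lambda B_u}$, and leaves every hidden state at total rate one. An excursion from $u$ ends at $u'$ with probability $K_{uu'}/\kappa_u$, independently of its duration. In equilibrium the state $u$ has weight $\kappa_ue^{\lambda B_u}$, and the event of being hidden with next destination $u$ has weight $\kappa_u$. These facts determine the statistics of the whole visible record, and all of them involve $A$ only through $K$. The work $-\int B\,\md\lambda$ is a function of that record. Two matrices with the same $K$ therefore define \emph{twins}, which have the same equilibrium free energies and the same work statistics under every protocol, even with feedback on the record.

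The first pair has five states and runs in continuous time. Let $u\in\{0,1\}$, $B_u=u$, $A_{1z}=\frac12+\delta_z$ and $A_{0z}=\frac12-\delta_z$, with
\begin{equation}
(\delta_1,\delta_2,\delta_3)=\pm\big(-\tfrac12,\tfrac14,\tfrac14\big)\ .
\end{equation}
Both signs give $\sum_z\delta_z=0$ and $\sum_z\delta_z^2=\frac38$, and so the same $K$. All hidden states have zero energy, so the heat records agree as well. Switch $\lambda$ from $\epsilon$ to $0$ and wait a time $t>0$. By detailed balance, $\dot r(x)=\sum_{x'}R_{x\to x'}[r(x')-r(x)]$. The solution has the form $r=p+q\delta_z$ on the hidden states and $r=\bar r+(u-\frac12)d$ on the visible states, where
\begin{equation*}
\dot p=-\dot{\bar r}=\bar r-p\ ,\quad\dot q=d-q\ ,\quad\dot d=\tfrac12q-d\ .
\end{equation*}
These equations and their initial conditions are the same for both twins, with $q(0)=0$ and $d(0)=\epsilon+O(\epsilon^2)$. Hence $p=1+O(\epsilon)$ and $q=\sqrt2\,d(0)\,e^{-t}\sinh(t/\sqrt2)$. We expand Eq.~\eqref{D} in $q$, using $\pi(z)=\frac16$. The twins first differ through $\sum_z\delta_z^3=\mp\frac3{32}$, which gives
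\begin{equation}
\Fneq_+-\Fneq_-=\frac{\epsilon^3}{192}\Big[\sqrt2\,e^{-t}\sinh\frac{t}{\sqrt2}\Big]^3+O(\epsilon^4)\ .
\label{nogo}
\end{equation}
Any estimator based on work or heat assigns one value to both twins, and so misses at least one of them by half this amount. A regular next-order error in Eq.~\eqref{SC} was observed numerically for one model in Ref.~\cite{SC}. Equation~\eqref{nogo} shows that no correction built from such data can remove the third-order error for all systems.

The second pair runs in discrete time and spans the whole interval. Fix $s>0$ and $\alpha=\frac12\coth(s/2)$. Let $u$ range over $[0,L]$ and $z$ over the real line, with $B_u=u$ and
\begin{equation}
A^\pm_{uz}=e^{-u/2-\alpha|u-z|}\,\ind_{\pm(u-z)>0}\ .
\end{equation}
Both signs give $K_{uu'}=e^{-(u+u')/2-\alpha|u-u'|}/2\alpha$. The protocol switches $\lambda$ from $1$ to $0$ and then takes one step. At $\lambda=1$, the visible weight $\kappa_ue^u$ is bounded and approaches a positive constant away from the ends of $[0,L]$. The total hidden weight stays bounded as $L$ grows. Trips that start hidden therefore have probability $O(1/L)$. They turn at a visible state, have $W=\Wr=0$, and contribute no error. Every other trip runs $u\to z\to u'$, with $W=u$, $\Wr=-u'$, and probability density proportional to $e^uA^\pm_{uz}A^\pm_{u'z}$.

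Given $z$, the works $u$ and $u'$ are independent. For the upper sign they lie in $[\max(z,0),L]$, with densities proportional to $e^{-(\alpha-1/2)u}$ and $e^{-(\alpha+1/2)u'}$. Now $1/(\alpha-\frac12)=e^s-1$ and $1/(\alpha+\frac12)=1-e^{-s}$. These are therefore the works \eqref{trap} of the stiffened trap, shifted by a common constant and truncated at $L$. For the lower sign the range is $[0,\min(z,L)]$, and in the same way we obtain the softened trap.

The error of the estimate \eqref{NS} is the average over $z$ of $\ln\la e^{u'}\ra_z-\frac12\la u+u'\ra_z$, because $\mu_z$ has mean $r(z)$. This conditional error, and the conditional means of $|w|$ and of the sign of $w$, depend on $z$ only through the length of the range. They are bounded functions of that length and tend to their untruncated values as it grows. The length is at least $\min(u,L-u)$, which diverges in probability because $u$ has density $O(1/L)$. As $L\to\infty$, it follows that $G\to\tanh(s/2)$, that $\eta\to\sinh s-s$, and that
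\begin{equation}
\Fneq_\pm-F_a-\tfrac12\la W-\Wr\ra\ \longrightarrow\ \mp(\sinh s-s)\ .
\label{minimax}
\end{equation}
An interval that is computed from work statistics, and is guaranteed to contain the free energy, must contain the values of both twins. In this limit it can be no narrower than Eq.~\eqref{main}, whatever the value of $G$.

In this Letter we have turned the round-trip estimate of nonequilibrium free energy into a measurement with an exact error bar, computed from the same data. The bound applies to experiments that record the forward and reverse work of each cycle, such as the partial erasure of Ref.~\cite{GCB}, and needs no assumption of Gaussian work. Its optimality is a worst-case statement: particular data, or prior knowledge of the system, may allow a narrower interval. The bound also grows with the dissipation, so it is most useful when a round trip dissipates no more than a few $\kT$. For large systems, a natural next question is how much can be gained from knowing that the interactions are local.

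\end{document}
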